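\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bT}{{}^{b}T}
\newcommand{\bd}{{}^{b}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Mc}{\mathbf{Man}^{\mathrm c}}
\newcommand{\Mci}{\mathbf{Man}^{\mathrm c}_{\mathrm{in}}}
\newcommand{\Mg}{\mathbf{Man}^{\mathrm{gc}}}
\newcommand{\Mgi}{\mathbf{Man}^{\mathrm{gc}}_{\mathrm{in}}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\clos}{clos}

\begin{document}
\title{Clean intersection of b-maps and the existence of fiber products}
\author{Claude}
\date{Autonomous unpublished manuscript}

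\begin{abstract}
We give necessary and sufficient conditions for two b-transversal maps of
manifolds with corners, ordinary or generalized, to have a fiber product. The
conditions involve only the boundary exponents along the set where the maps
agree. One of them is arithmetic and is missing from the earlier existence
theorems: two b-fibrations need not have a fiber product, even if all the
associated monoids are free.

The transversality hypothesis is then removed. For arbitrary b-maps we determine
when there is a fiber product with the expected b-tangent bundle, and we identify
the maps which can be pulled back along every map. The differential condition
which emerges, b-clean intersection, is also necessary and sufficient for the
existence of a fiber product up to generalized blow-up. Unlike b-transversality,
it can always be achieved on compact manifolds by a small perturbation.
\end{abstract}
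\maketitle

\section*{Introduction}
{\renewcommand{\theequation}{I.\arabic{equation}}

Let $f_i:X_i\to Y$, $i=1,2$, be b-maps of manifolds with corners, and set
\[
 X=X_1\times X_2,\qquad E=\{(p_1,p_2)\in X\;;\;f_1(p_1)=f_2(p_2)\}.
\]
A fiber product is a manifold $M$ with a b-map $h:M\to X$, with image in $E$,
through which every other such b-map factors uniquely. Whether it exists depends
on the category. We write $\Mc$ for ordinary manifolds with corners and b-maps,
and $\Mg$ for Joyce's manifolds with generalized corners and b-maps. The
subcategories $\Mci$ and $\Mgi$ have the same objects but only the interior
b-maps.

The known results give sufficient conditions, and assume that the $f_i$ are
interior and b-transversal. Kottke and Melrose \cite[Theorem B]{KM} construct a
fiber product with ordinary corners when the fiber products of the boundary
monoids are free. Without freeness they obtain a space which is universal after
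generalized blow-up of the domain \cite[Theorem C]{KM}. Joyce
\cite[Theorem 4.27]{J} shows that b-transversality suffices in $\Mgi$, and for
$\Mg$ he introduces the stronger condition of c-transversality
\cite[Theorem 4.28]{J}. Here we find conditions which are necessary as well as
sufficient, first with and then without transversality.

Each point $p$ of a manifold carries a b-normal lattice $N_p$ and a cone
$\sigma_p\subset N_p^\R=N_p\otimes\R\subset\bT_pX$ of inward-pointing vectors.
Suppose the $f_i$ are interior, and let $p\in E$ lie over $q\in Y$. The
difference of the b-differentials, and its restriction to the lattice, are
\begin{equation}\label{E:Delta}
 \Delta_p=\bd(f_1)_*-\bd(f_2)_*:\bT_pX\to\bT_qY,\qquad \delta_p:N_p\to N_q .
\end{equation}
Thus $\delta_p$ is an integer matrix of boundary exponents, and b-transversality
means that every $\Delta_p$ is onto. Set
\begin{equation}\label{E:data}
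 K_p=\ker\Delta_p,\quad L_p=K_p\cap N_p^\R,\quad \tau_p=\sigma_p\cap L_p,\quad
 \Gamma_p=\coker\delta_p,
\end{equation}
and let $D=\clos(E\cap X^\circ)$, where $X^\circ$ is the interior. For $p'\in E$
near $p$, the map $\delta_{p'}$ is a restriction of $\delta_p$, so there is a
homomorphism $\Gamma_{p'}\to\Gamma_p$.

Whether or not the $f_i$ are interior, call a face $F=F_1\times F_2$ of $X$
\emph{matched} if $f_1$ and $f_2$ restrict to interior b-maps of $F_1$ and $F_2$
into the same face of $Y$. This holds whenever $E$ meets $F^\circ$. The components
of $X$ count as faces. A superscript $F$, as in $D^F$ or $K^F_p$, indicates an
object formed from these restricted maps.

\begin{mainthm}\label{T:A}
Let $f_1,f_2$ be b-transversal interior b-maps. They have a fiber product in
$\Mg$ if and only if each connected component $C$ of $E$ lies in a matched face
$F$ such that, at every $p\in C$,
\begin{enumerate}
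\item[(i)] $\Gamma^F_p$ is finite,
\item[(ii)] $L^F_p$ meets the interior of $\sigma^F_p$, and
\item[(iii)] $\Gamma^F_{p'}\to\Gamma^F_p$ is injective for all $p'\in C$ near $p$.
\end{enumerate}
If the $X_i$ and $Y$ have ordinary corners, there is a fiber product in $\Mc$ if
and only if, in addition, these monoids $\tau^F_p\cap N^F_p$ are free. There is
one in $\Mci$ if and only if $\tau_p\cap N_p$ is free for all $p\in D$.
\end{mainthm}

With $F$ a component of $X$, conditions (i) and (ii) amount to c-transversality.
Condition (iii) is new, and it cannot be omitted. The b-fibrations
$(x_1,x_2)\mapsto x_1^2x_2$ and $x_3\mapsto x_3^2$ onto $[0,\infty)$ are
c-transversal and all their monoids are free, but they have no fiber product in
$\Mc$ or $\Mg$ (Example~\ref{X:umbrella}). So \cite[Theorem 4.28]{J} requires
(iii) as a further hypothesis, and \cite[Theorem B]{KM} has to be read in the
category of interior maps.

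To go beyond transversality we adapt Bott's notion of clean intersection
\cite{B}. Interior b-maps are \emph{b-clean at} $p\in D$ if, near $p$, the set
$E\cap X^\circ$ is a submanifold of pure dimension $\dim K_p$. They are
\emph{saturated at} $p$ if
\begin{equation}\label{E:sat}
 N_p\cap(L_p+\R\rho)=(N_p\cap L_p)+(N_p\cap\R\rho)
\end{equation}
for each face $\rho$ of $\sigma_p$ whose relative interior meets $L_p$; here
$\R\rho$ is the span of $\rho$. A pair of b-maps is \emph{b-clean on all faces}
if, for each matched $F$, the restrictions are b-clean at every point of $D^F$.
B-transversal pairs have this property.

A map $h:M\to X$ with image in $E$ is \emph{regular} if it gives $M$ the expected
b-tangent bundle. Precisely, for each component $M'$ of $M$, with $F$ the
smallest face containing $h(M')$, we require that
\[
 \bd h_*:\bT_mM'\to K^F_{h(m)}\quad\text{be bijective for all }m\in M'.
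\]
A \emph{path} is a b-map from $[0,1]$. The \emph{leaves} of $E$ are the classes
of points which can be joined by chains of paths in $E$.

\begin{mainthm}\label{T:B}
\mbox{}
\begin{enumerate}
\item[(a)] Two interior b-maps have a regular fiber product in $\Mgi$ if and only
if they are b-clean at the initial point of every interior path lying in $E$.
\item[(b)] Two arbitrary b-maps have a regular fiber product in $\Mg$ if and only
if each leaf $C$ of $E$ lies in $D^F$ for some matched face $F$, with the
restrictions to $F$ b-clean and saturated at every point of $C$.
\end{enumerate}
For ordinary corners, the criteria in $\Mci$ and $\Mc$ are obtained by adding the
requirement that $\tau_p\cap N_p$, respectively $\tau^F_p\cap N^F_p$, be free at
these points. If the maps are b-clean on all faces, then in each of the four
categories any fiber product is regular.
\end{mainthm}

Some condition such as regularity is unavoidable in a criterion phrased in terms
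of derivatives, since the fiber product depends only on the closed set $E$, and
$E$ can be defined by equations which are flat along it. Irregular fiber products
do occur (Example~\ref{X:irregular}), and we do not classify them. No regularity
is assumed in Theorem~\ref{T:A} or in the next result.

\begin{mainthm}\label{T:C}
Let $f:X_1\to Y$ be a b-map.
\begin{enumerate}
\item[(a)] If $f$ is interior, it has a fiber product in $\Mgi$ with every
interior b-map to $Y$ if and only if it is a b-submersion.
\item[(b)] It has a fiber product in $\Mg$ with every interior b-map if and only
if it is an interior b-submersion and all the maps $N_p\to N_{f(p)}$ are onto.
For ordinary corners this says that $f$ is a b-fibration with all exponents $0$
or $1$.
\item[(c)] It has a fiber product in $\Mg$ with every b-map if and only if it is
locally the projection of a product onto a factor.
\item[(d)] A morphism of $\Mc$, or of $\Mci$, has a fiber product in that category
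with every morphism to $Y$ if and only if it is locally a projection.
\end{enumerate}
\end{mainthm}

Finally we determine the scope of \cite[Theorem C]{KM}. For interior b-maps of
ordinary manifolds, a \emph{weak fiber product} is a compact ordinary manifold
$M$ with a regular interior b-map $h:M\to X$, with image in $E$, having the
following property. Any interior b-map $Z\to X$ with image in $E$, where $Z$ is
compact and ordinary, has a unique interior lift to $M$ after composition with
some generalized blow-down map $[Z;\mathcal S]\to Z$.

\begin{mainthm}\label{T:D}
Let $X_1$ and $X_2$ be compact.
\begin{enumerate}
\item[(a)] Interior b-maps $f_i:X_i\to Y$ of ordinary manifolds have a weak fiber
product if and only if they are b-clean at every point of $D$.
\item[(b)] Given any b-maps $f_i:X_i\to Y$, there is a smooth family $f_{2,s}$,
with $s$ in a ball in some $\R^k$, with $f_{2,0}=f_2$ and constant boundary
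exponents, such that $f_1$ and $f_{2,s}$ are b-clean on all faces for almost
every $s$.
\end{enumerate}
\end{mainthm}

So Theorem~\ref{T:B} settles the existence question, with no proviso, for generic
maps with prescribed exponents. By contrast, there are exponents for which no
pair of maps is b-transversal (Example~\ref{X:diagonal}).

The lattice conditions have relatives in toric and logarithmic geometry, whose
connection with manifolds with corners is developed by Gillam and Molcho
\cite{GM}. The condition in Theorem~\ref{T:C}(b) is the combinatorial form of the
weak semistability of Abramovich and Karu \cite{AK}. Molcho \cite{Mo} uses it to
compare toric and scheme-theoretic fiber products. The local normal form in
Section~\ref{S:clean} adapts those of \cite[\S9]{KM} and \cite[\S4]{J}.

Section~\ref{S:corners} fixes notation and gives a test for diffeomorphisms.
Section~\ref{S:models} solves the lifting problem for binomial model spaces,
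which is where \eqref{E:sat} arises, and Section~\ref{S:clean} reduces b-clean
intersections to these models. Theorems~\ref{T:B} and \ref{T:A} are proved in
Section~\ref{S:fiber}, Theorem~\ref{T:C} in Section~\ref{S:pullback} and
Theorem~\ref{T:D} in Section~\ref{S:resolution}. Section~\ref{S:examples}
contains the examples.
}

\section{Manifolds with generalized corners}\label{S:corners}

We recall what is needed from \cite[\S3]{J} and \cite[\S2]{K}. Write
$\R_+=[0,\infty)$. Let $N$ be a lattice, and let $\sigma\subset N^\R$ be a
rational polyhedral cone of full dimension containing no line. The relative
interior of a face $\rho\le\sigma$ is denoted $\rho^\circ$. The model space is
\[
 W_\sigma=\Hom(P_\sigma,\R_+),\qquad
 P_\sigma=\{\gamma\in N^*\;;\;\gamma\ge0\text{ on }\sigma\},
\]
where $\R_+$ is a monoid under multiplication. We write $x^\gamma$ for the value
of $x\in W_\sigma$ at $\gamma$.

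Points of $W_\sigma$ can be multiplied. The interior consists of the points
$e^v$, $v\in N^\R$, where $(e^v)^\gamma=e^{\langle\gamma,v\rangle}$, so $\log$
identifies it with $N^\R$. The strata are the orbits
\[
 O_\rho=e^{N^\R}o_\rho\cong N^\R/\R\rho,\qquad \rho\le\sigma,
\]
where $o_\rho^\gamma$ is $1$ if $\gamma$ vanishes on $\rho$ and $0$ otherwise.
The vertex $o_\sigma$ is written $0$. For $v\in\sigma\cap N$ and $t\ge0$, define
$t^v\in W_\sigma$ by $(t^v)^\gamma=t^{\langle\gamma,v\rangle}$.

A function on an open subset of $W_\sigma\times\R^m$ is smooth if it is locally a
smooth function of $y\in\R^m$ and finitely many $x^\gamma$. It is an
\emph{interior b-function} if it is locally of the form $ax^\gamma$ with $a>0$
smooth. A b-map pulls back each $y_j$ to a smooth function, and each $x^\gamma$
locally to an interior b-function or to zero. It is interior if zero does not
occur. Since $k\gamma\in P_\sigma$ implies $\gamma\in P_\sigma$ for
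$\gamma\in N^*$ and $k\ge1$, we have:
\begin{equation}\label{E:roots}
\parbox{0.85\textwidth}{if a positive power of a quotient of interior b-functions
is an interior b-function, then so is the quotient.}
\end{equation}

A \emph{manifold} is a paracompact Hausdorff space with an atlas of such charts.
Components may have different dimensions. As in \cite{KM,K} the faces are
required to be embedded, so the faces through a point correspond bijectively to
the faces of its cone. Each point $p$ has a chart in $W_{\sigma_p}\times\R^m$
centered at $(0,0)$, in which its stratum $S_p$ is $\{0\}\times\R^m$. The
manifold is \emph{ordinary} if all the monoids $\sigma_p\cap N_p$ are free.

A b-map sends each stratum smoothly into a single stratum. If its domain is
connected, it is an interior b-map to the smallest face containing its image. In
centered charts an interior b-map has the form
\begin{equation}\label{E:bmap}
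 f(x,y)=\big(e^{a(x,y)}x^\alpha,\ b(x,y)\big),\qquad \log(x^\alpha)=\alpha\log x .
\end{equation}
Here $a$ and $b$ are smooth, and $\alpha=f_\natural:N_p\to N_{f(p)}$ maps
$\sigma_p^\circ$ into $\sigma_{f(p)}^\circ$. The chart trivializes the b-tangent
bundle with fiber $N_p^\R\times\R^m$, and at $p$
\[
 \bd f_*(v,\eta)=(\alpha v+\partial_ya\,\eta,\ \partial_yb\,\eta).
\]
The face $F$ corresponding to $\rho\le\sigma_p$ has $\bT_pF=\bT_pX/\R\rho$.

An \emph{arc} is a germ at $0$ of a b-map from $\R_+$. An interior arc starting
at $p$ has the form $(t^ve^{w(t)},y(t))$ with $v\in\sigma_p^\circ\cap N_p$, and we
call $v$ its \emph{order}. Every such $v$ occurs. In particular each point is the
initial point of an interior path, and any two points of a connected manifold are
joined by a chain of interior paths.

The following inverse function theorem is known (see \cite[\S4.1]{J}). We include
the short proof.

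\begin{lem}\label{L:inverse}
Suppose that, for an interior b-map $f$, the map $f_\natural$ is an isomorphism
of lattices and cones at $p$, and that $f:S_p\to S_{f(p)}$ is a local
diffeomorphism at $p$. Then $f$ is a local diffeomorphism at $p$.
\end{lem}

\begin{proof}
We may take $\alpha$ to be the identity in \eqref{E:bmap}. Embed $W_\sigma$ in a
Euclidean space by generators of $P_\sigma$, so that $e^v$ acts linearly, and
extend $a$ and $b$ smoothly. Consider the equations
\[
 v=a(e^{-v}x',y),\qquad y'=b(e^{-v}x',y)
\]
for $(v,y)$. At $x'=0$, $y=0$ their Jacobian is block triangular, with diagonal
blocks the identity and $\partial_yb$. So they have a unique solution near
$(a(0,0),0)$, depending smoothly on $(x',y')$. The interior b-map
$(x',y')\mapsto(e^{-v}x',y)$ is a right inverse of $f$, and by uniqueness it is a
left inverse.
\end{proof}

The next lemma shows that maps from ordinary manifolds suffice to detect
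generalized corners.

\begin{lem}\label{L:recognition}
Let $\phi:M\to\bar M$ be an interior b-map. Suppose that every interior b-map to
$\bar M$ from an open subset of any $\R_+^n\times\R^k$ has exactly one interior
lift to $M$. Then $\phi$ is a diffeomorphism.
\end{lem}

\begin{proof}
Fix $\bar m\in\bar M$ and a centered chart in $W_\sigma\times\R^k$, with
$n=\dim\sigma$. For linearly independent $v_1,\dots,v_n\in\sigma\cap N$, the map
\[
 T(t_1,\dots,t_n,y)=(t_1^{v_1}\cdots t_n^{v_n},y)
\]
has a lift $\tilde T$ near the origin. Let $c$ be an interior arc starting at
$\bar m$, whose order $v$ lies in the open cone spanned by the $v_i$. Choose
$j\ge1$ with $jv=\sum k_iv_i$ for positive integers $k_i$, and write
$w(t)=\sum w_i(t)v_i$. Then
\[
 c(t^j)=T\big(t^{k_1}e^{w_1(t^j)},\dots,t^{k_n}e^{w_n(t^j)},y(t^j)\big),
\]
so the lift of $c$ starts at $\tilde T(0)$. These open cones cover the connected
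set $\sigma^\circ$, and two which overlap share a lattice point. Hence the lifts
of all interior arcs starting at $\bar m$ start at the same point $m$. Every
point of $M$ starts an interior arc, so $\phi^{-1}(\bar m)=\{m\}$. Thus $\phi$ is
bijective.

The map $y\mapsto\tilde T(0,y)$ is a local section of $\phi:S_m\to S_{\bar m}$
through $m$. So this injective map is a submersion at $m$, and therefore a local
diffeomorphism there.

Lifting arcs shows that $\phi_\natural$ maps $\sigma_m^\circ\cap N_m$ onto
$\sigma^\circ\cap N$. To see that it is injective on this set, fix
$v\in\sigma^\circ\cap N$ and consider $A(t,w,y)=(t^ve^w,y)$, defined near
$\{0\}\times N^\R\times\{0\}$. Its lift $\tilde A$ sends this connected set to
$m$, so the exponent of $t$ in $\tilde A$ is constant along it. Every arc of
order $v$ starting at $\bar m$ is $A(t,w(t),y(t))$, so the lifts of all these
arcs have the same order.

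Thus $\phi_\natural$ is bijective on interior lattice points. Every lattice point
is a difference of two of these, and their rays are dense in the cone. So
$\phi_\natural$ is an isomorphism of lattices and cones, and
Lemma~\ref{L:inverse} applies.
\end{proof}

\section{Binomial models}\label{S:models}

Let $L\subset N^\R$ be a rational subspace meeting $\sigma^\circ$. The cone
$\tau=\sigma\cap L$ has full dimension in $L$, and we give it the lattice
$N\cap L$. The inclusion induces a monomial map $\iota:W_\tau\to W_\sigma$. Let
$W(L)$ be the closure of $e^L$ in $W_\sigma$.

\begin{lem}\label{L:model}
The map $\iota$ is a homeomorphism onto $W(L)$. This set meets $O_\rho$ if and
only if $L$ meets $\rho^\circ$. In that case
$W(L)\cap O_\rho=e^Lo_\rho=\iota(O_{\rho\cap L})$.
\end{lem}

\begin{proof}
The dual cone of $\tau$ is the image of the dual cone of $\sigma$ under
restriction to $L$. So for each $\gamma\in P_\tau$ there are $k\ge1$ and
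$\gamma'\in P_\sigma$ with
\begin{equation}\label{E:power}
 k\gamma=\gamma'|_L,\qquad\text{and hence}\qquad (x^\gamma)^k=\iota^*x^{\gamma'}.
\end{equation}
It follows that $\iota$ is injective and proper, so it is a homeomorphism onto
the closure of $\iota(W_\tau^\circ)=e^L$. The faces of $\tau$ are the cones
$\rho\cap L$ with $\rho^\circ\cap L\ne\emptyset$, each occurring once, and such a
face spans $\R\rho\cap L$. An element of $P_\sigma$ vanishes on $\rho\cap L$ if
and only if it vanishes on $\rho$. So $\iota(o_{\rho\cap L})=o_\rho$, and the
rest follows by equivariance.
\end{proof}

Say that $L$ is \emph{saturated} if
$N\cap(L+\R\rho)=(N\cap L)+(N\cap\R\rho)$ whenever $\rho^\circ$ meets $L$.

\begin{prop}[Lifting]\label{P:lifting}
Let $\phi:Z\to W_\sigma$ be a b-map with image in $W(L)$, and put
$\psi=\iota^{-1}\circ\phi$.
\begin{enumerate}
\item[(a)] If $\phi$ is interior, then $\psi$ is an interior b-map.
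\item[(b)] If $L$ is saturated, then $\psi$ is a b-map.
\item[(c)] If $L$ is not saturated, there is an arc $\phi$ in $W(L)$, starting at
the vertex, for which $\psi$ is not a b-map.
\end{enumerate}
\end{prop}

\begin{proof}
For (a) and (b) we may assume that $Z$ is connected. Then
$\phi(Z^\circ)\subset O_\rho$ for some $\rho$ with $\rho^\circ\cap L\ne\emptyset$.
In case (a), $\rho=\{0\}$ and the saturation identity for $\rho$ is trivial. So
in both cases the identity holds for $\rho$. It says that
$(N\cap L)/(N\cap L\cap\R\rho)$ is a direct summand of $N/(N\cap\R\rho)$.

Let $\gamma\in P_\tau$, and take $k$ and $\gamma'$ as in \eqref{E:power}. If
$\gamma$ does not vanish on $\rho\cap L$, then $\psi^*x^\gamma=0$. Otherwise
$\gamma'$ vanishes on $\rho$, so $(\psi^*x^\gamma)^k=\phi^*x^{\gamma'}$ is an
interior b-function. By the direct summand property, $\gamma$ extends to an
element of $N^*$ vanishing on $\rho$. Such an element is a difference
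$\gamma_1-\gamma_2$ of elements of $P_\sigma$ vanishing on $\rho$. Then
\[
 \psi^*x^\gamma=\phi^*x^{\gamma_1}/\phi^*x^{\gamma_2}\quad\text{on }Z^\circ .
\]
By \eqref{E:roots} and continuity, $\psi^*x^\gamma$ is an interior b-function.
This proves (a) and (b).

For (c), choose $\rho$ with $\rho^\circ\cap L\neq\emptyset$, and
$v\in N\cap(L+\R\rho)$ not in $(N\cap L)+(N\cap\R\rho)$. After adding a large
lattice point of $L\cap\sigma^\circ$, we have $v\in\sigma^\circ$. Write
$v\in\ell+\R\rho$ with $\ell\in L$. The arc $\phi(t)=t^vo_\rho$ starts at the
vertex, and equals $e^{\ell\log t}o_\rho\in W(L)$ for $t>0$. For
$\gamma\in P_\tau$ vanishing on $\rho\cap L$ we have
$\psi^*x^\gamma=t^{\langle\gamma,\ell\rangle}$. These $\gamma$ generate the dual
lattice of $(N\cap L)/(N\cap L\cap\R\rho)$. If $\psi$ were a b-map, all the
exponents $\langle\gamma,\ell\rangle$ would be integers, so
$\ell\in(N\cap L)+\R\rho$. This gives $v\in(N\cap L)+(N\cap\R\rho)$, a
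contradiction.
\end{proof}

\section{Clean intersection}\label{S:clean}

In this section $f_1$ and $f_2$ are interior, and we regard both as maps on $X$.
By a \emph{box} in a centered chart we mean a set
$U=\{x^{\gamma_j}<\epsilon,\ |y|<\epsilon\}$, where the $\gamma_j\ne0$ generate
$P_\sigma$ and $\epsilon<1$. The boxes form a basis of neighborhoods of the
center. The set $U^\circ$ is convex in the variables $(\log x,y)$, and
$-\log x\in\sigma^\circ$ on it.

\begin{lem}[Normal form]\label{L:normal}
Let $p\in E$. There is a chart $(x,y',y'')\in W_{\sigma_p}\times\R^k\times\R^l$
centered at $p$, with $k=\dim K_p-\dim L_p$, and a constant $c\in\R^l$, such that
for every small box $U$
\begin{equation}\label{E:normal}
 E\cap U^\circ\subset V_U:=\{(x,y',y'')\in U^\circ\;;\;\log x\in L_p,\ y''=c\}.
\end{equation}
If $p\in D$, then $c=0$ and $L_p$ meets $\sigma_p^\circ$, so $V_U$ is a nonempty
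connected manifold of dimension $\dim K_p$. If $\Delta_p$ is onto, then equality
holds in \eqref{E:normal}. If in addition $\Gamma_p$ is finite, then $c=0$.
\end{lem}

\begin{proof}
Take centered charts at $p$ and at $q=f_i(p)$. Taking the logarithm of the first
component identifies the interior of the second chart with an open subset of
$A=N_q^\R\times\R^{m'}$. By \eqref{E:bmap}, the set $E\cap X^\circ$ is locally the
zero set of
\[
 \Phi=\log f_1-\log f_2=\delta_p\log x+u(x,y).
\]
Here $u$ is smooth with values in $A$, and its $\R^{m'}$ component vanishes at
$p$. Also $\Delta_p(v,\eta)=\delta_pv+\partial_yu(p)\eta$.

Write the image of $\Delta_p$ as $A'\oplus A''$ with $A'=\delta_p(N_p^\R)$, and
let $(\pi',\pi'')$ be a projection of $A$ onto it. Then $\pi''\partial_yu(p)$ is
onto $A''$. So, with $c=-\pi''u(p)$, the function $y''=\pi''u+c$ can be completed
to coordinates $(y',y'')$ on $S_p$. Choose a smooth $N_p^\R$-valued function
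$\varphi$ with $\delta_p\varphi=\pi'u$, and replace $x$ by $e^\varphi x$. By
Lemma~\ref{L:inverse} this gives a new chart, in which
\[
 (\pi'\Phi,\pi''\Phi)=(\delta_p\log x,\ y''-c).
\]
This proves \eqref{E:normal}, and counting dimensions gives the value of $k$. If
$p\in D$, then $V_U$ is nonempty for all small $U$. This forces $c=0$ and
$L_p\cap\sigma_p^\circ\ne\emptyset$, and $V_U$ is connected by convexity.

If $\Delta_p$ is onto, the projection is the identity, so equality holds. If also
$\Gamma_p$ is finite, then $A'=N_q^\R$ and we may take $A''=\R^{m'}$, so $c=0$.
\end{proof}

In particular, if $\Delta_p$ is onto and $p\in D$, then the maps are b-clean at
$p$. Let $D_\cl\subset D$ be the set of points at which they are b-clean.

\begin{prop}\label{P:clean}
The set $D_\cl$ is open in $D$. With the subspace topology it is a manifold,
whose monoid at $p$ is $\tau_p\cap N_p$. The inclusion $D_\cl\to X$ is a regular
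interior b-map. Every interior b-map to $X$ with image in $D_\cl$ is an interior
b-map to $D_\cl$. In the chart of Lemma~\ref{L:normal} at $p\in D_\cl$,
\begin{equation}\label{E:localD}
 D=W(L_p)\times\R^k\times\{0\}\quad\text{near }p .
\end{equation}
\end{prop}

\begin{proof}
Let $p\in D_\cl$ and let $U$ be a small box. Then $E\cap U^\circ$ is a nonempty
closed submanifold of the connected manifold $V_U$, of the same dimension. So the
two coincide, and taking closures gives \eqref{E:localD}.

By Lemma~\ref{L:model}, $\iota\times\mathrm{id}$ parametrizes $D\cap U$ by an
open subset of $W_{\tau_p}\times\R^k$. Its b-differential is the inclusion of
$L_p\times\R^k$, and this space lies in $K_{p'}$ for every $p'\in D\cap U$. By
semicontinuity, $\dim K_{p'}\le\dim K_p$ for $p'$ near $p$, so equality holds.
Hence these points lie in $D_\cl$ and the parametrization is regular.

By Proposition~\ref{P:lifting}(a), interior b-maps with image in $D\cap U$ lift
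to this chart. In particular the transition maps between such charts are
diffeomorphisms. Distinct faces of $W_{\tau_p}$ have their interiors in distinct
strata of $X$ through $p$, so the faces of $D_\cl$ are embedded.
\end{proof}

The next lemma is the source of the necessity of b-cleanness.

\begin{lem}\label{L:necessary}
Let $M'$ be connected, and let $h:M'\to X$ be a regular interior b-map with image
in $E$. Suppose that every path in $E\cap X^\circ$ which starts in $h(M')$ stays
in $h(M')$. Then $h(M')\subset D_\cl$.
\end{lem}

\begin{proof}
Let $p\in h(M')$, so $p\in D$, and take $U$ and $V_U$ from Lemma~\ref{L:normal}.
By regularity $\dim V_U=\dim M'$. Also $h_\natural$ is injective at every point,
so $h^{-1}(X^\circ)$ is the interior of $M'$. Thus $h:h^{-1}(U^\circ)\to V_U$ is
an immersion of manifolds without boundary of equal dimension. Its image $O$ is
open and nonempty.

If $O\ne V_U$, take a smooth path in $V_U$ from a point of $O$ to a point outside
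$O$, and stop it when it first leaves $O$. It lies in the closed set $E$. By
hypothesis its endpoint is then in $h(M')\cap U^\circ=O$, a contradiction. So
$E\cap U^\circ=V_U$, and $p\in D_\cl$.
\end{proof}

\section{Fiber products}\label{S:fiber}

\begin{proof}[Proof of Theorem~\ref{T:B}]
We treat generalized and ordinary corners together. The necessity arguments use
the universal property only for maps from ordinary manifolds.

(a) Suppose that the initial point of every interior path in $E$ lies in $D_\cl$.
Every point of a manifold starts an interior path, so every interior b-map with
image in $E$ has image in $D_\cl$. By Proposition~\ref{P:clean}, $D_\cl$ is a
regular fiber product in $\Mgi$. If its monoids are free, it is also one in
$\Mci$. Note that every point of $D_\cl$ starts an interior path in $E$.

If $M$ is any fiber product in either category, the induced map $M\to D_\cl$
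satisfies the hypothesis of Lemma~\ref{L:recognition}, so it is a diffeomorphism.
Thus $M$ is regular, and in the ordinary case the monoids are free.

Conversely, let $h:M\to X$ be a regular fiber product. Points of $M$ over
$X^\circ$ are interior by regularity. By the universal property for maps from a
point, there is exactly one over each point of $E\cap X^\circ$. Paths in
$E\cap X^\circ$ lift to $M$, so each component of $M$ satisfies the hypothesis of
Lemma~\ref{L:necessary}. Hence $h(M)\subset D_\cl$. Every interior path in $E$
lifts to $M$, so it starts in $D_\cl$.

(b) Each component of $D^F_\cl$ is contained in a leaf, and leaves are connected.
So a leaf contained in $D^F_\cl$ is a component of this manifold.

Suppose the stated condition holds. Let $M$ be the disjoint union of the leaves,
each with this manifold structure. A b-map $Z\to X$ with image in $E$ and $Z$
connected has image in a single leaf $C\subset D^F_\cl$, and so is a b-map to
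$F$. By \eqref{E:localD} and Proposition~\ref{P:lifting}(b), it is a b-map to
$C$. The lift is unique since $M\to E$ is bijective. So $M$ is a regular fiber
product, and it is ordinary if the monoids are free.

Conversely, let $h:M\to X$ be a fiber product. Assume either that it is regular
or that the maps are b-clean on all faces. Points and paths in $E$ lift uniquely,
so $h$ is a bijection onto $E$ which takes each component $M'$ onto a leaf $C$.
Let $F$ be the smallest face containing $C$. Then $h:M'\to F$ is interior, so $F$
is matched and $C\subset D^F$. In fact $C\subset D^F_\cl$. Under the first
assumption this is Lemma~\ref{L:necessary}, applied on $F$, and under the second
it is immediate.

Thus $C$ is a component of $D^F_\cl$, and $h$ induces a bijective interior b-map
$\phi:M'\to C$. The inclusion of the connected boundaryless manifold $C^\circ$
lifts to a b-map into $M'$. Its image lies in a single stratum and contains the
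interior of $M'$, so $\phi^{-1}(C^\circ)$ is that interior. Hence lifts of
interior b-maps $Z\to C$ are interior, and $\phi$ is a diffeomorphism by
Lemma~\ref{L:recognition}. In particular $M$ is regular, and in the ordinary case
the monoids are free. Finally every arc in $C$ lifts to $M'\cong C$, so
Proposition~\ref{P:lifting}(c) gives saturation at each point of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
For a matched face $F$, the map $\Delta^F_p$ is induced by $\Delta_p$ on quotient
spaces, so it is onto. By Lemma~\ref{L:normal} the maps are b-clean on all faces.
Therefore every fiber product is regular, and Theorem~\ref{T:B}(a) gives the
statement about $\Mci$.

The set $E$ is the locally finite union of the closed sets $D^F$, and each of
these is a manifold. So the leaves are open in $E$ and coincide with its
connected components. By Theorem~\ref{T:B}(b), it remains to prove two things for
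a component $C$ lying in a matched face $F$. The first is that $C\subset D^F$ if
and only if (i) and (ii) hold on $C$. The second is that, in this case, saturation
is equivalent to (iii). We replace the maps by their restrictions and drop the
superscript.

If (i) and (ii) hold at $p$, then equality holds in \eqref{E:normal} with $c=0$,
and $p\in D$ by Lemma~\ref{L:model}. Conversely, suppose $C\subset D$ and let
$p\in C$. Then (ii) holds by Lemma~\ref{L:normal}, and $E=D$ near $p$. The induced
maps of strata are transversal in the usual sense, so $E\cap S_p$ has dimension
$\dim S_p-\dim S_q$ near $p$. By \eqref{E:localD}, the dimension of $D\cap S_p$
is
\[
 \dim K_p-\dim L_p=\dim S_p-\dim S_q+(\rank\delta_p-\rank N_q).
\]
These agree, so $\rank\delta_p=\rank N_q$, which is (i).

For the second claim, \eqref{E:localD} and Lemma~\ref{L:model} show that the
points $p'\in C$ near $p$ lie in exactly those strata $O_\rho\times\R^m$ for
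which $\rho^\circ$ meets $L_p$. For such a point, with image $q'$, we have
$N_{p'}=N_p\cap\R\rho$, and $N_{q'}$ is a direct summand of $N_q$. By (i) at
$p'$, the group $\delta_p(N_{p'})$ has finite index in $N_{q'}$. So the kernel
$(\delta_p(N_p)\cap N_{q'})/\delta_p(N_{p'})$ of $\Gamma_{p'}\to\Gamma_p$ is the
torsion subgroup of
\[
 \delta_p(N_p)/\delta_p(N_{p'})\cong N_p\big/\big((N_p\cap L_p)+(N_p\cap\R\rho)\big).
\]
This subgroup vanishes exactly when \eqref{E:sat} holds for $\rho$.
\end{proof}

\section{Pull-back along all maps}\label{S:pullback}

We now prove Theorem~\ref{T:C}. Fix $p\in X_1$, put $q=f(p)$, and take centered
charts at these points. The test maps $g$ below are defined on the open set where
their formulas take values in the chart at $q$.

\begin{lem}\label{L:submersion}
If $f$ has a fiber product with every interior b-map in one of the four
categories, then $f$ is an interior b-submersion.
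\end{lem}

\begin{proof}
Suppose first that the component containing $p$ is mapped into $\partial Y$. This
can only happen in $\Mc$ or $\Mg$. Choose $v\in\sigma_q^\circ\cap N_q$ and let
$g(s,s')=((ss')^v,0)$, near the origin of $\R_+^2$. The arcs $(p,t,0)$ and
$(p,0,t)$ lift to the fiber product, with a common initial point. On the
component $M'$ containing that point, neither $s$ nor $s'$ vanishes identically.
So both are positive on the interior of $M'$, which is therefore mapped into
$Y^\circ$ through $g$. It is mapped into $\partial Y$ through $f$, a
contradiction. Hence $f$ is interior.

Suppose now that $\bd f_*$ is not onto at $p$. Choose a functional $\lambda$ on
$A=N_q^\R\times\R^{m'}$ which annihilates its image, and $\xi\in A$ with
$\lambda(\xi)=1$. By \eqref{E:bmap}, $w=\lambda(\log f)$ extends smoothly to a
neighborhood $U$ of $p$, and $w|_{S_p}$ has a critical point at $p$. The group
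$A$ acts on the model space at $q$, by multiplication on the first factor and
translation on the second. Set
\[
 g(z',s,s')=(ss'\xi)\cdot f(z'),\qquad (z',s,s')\in U\times\R^2,
\]
and let $M$ be the fiber product of $f$ and $g$. Write its map to
$X_1\times U\times\R^2$ as $(z,z',s,s')$.

The interior b-maps $(z,s)\mapsto(z,z,s,0)$ and $(z,s')\mapsto(z,z,0,s')$ lift to
$M$, and by uniqueness the lifts agree where $s=s'=0$. Let $m$ be their common
value at $(p,0)$. The component through $m$ is mapped by an interior b-map, so by
continuity from its interior
\begin{equation}\label{E:cross}
 w(z)-w(z')=ss'\quad\text{near }m .
\end{equation}
Restricting the two lifts to $z=p$ gives two smooth curves through $m$ in the
stratum $S_m$. Take a curve in $S_m$ whose velocity at $m$ is the sum of theirs.
Along it, $z$ and $z'$ lie in $S_p$ and have zero initial velocity, while $s$ and
$s'$ are $t+O(t^2)$. So the left side of \eqref{E:cross} is $O(t^4)$ and the
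right side is $t^2+O(t^3)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
Part (a) follows from Lemma~\ref{L:submersion} and Theorem~\ref{T:B}(a). For the
other parts we may assume by the lemma that $f$ is an interior b-submersion, so
that it is b-transversal to every interior $g$. Let $\alpha=f_\natural$ at $p$.

(b) Suppose the fiber products exist. For $v\in\sigma_q\cap N_q$ set
$g(z',t)=t^vf(z')$, where $z'$ lies in a box $U$ about $p$ and $t\ge0$. The points
$(p,p,t)$ with $0\le t\le1$, and the points $(z,z,1)$ with $z\in U$, lie in one
component of $E$. This component meets the interior, so the face $F$ in
Theorem~\ref{T:A} is a component of the product. At $(p,p,t)$,
\[
 \Gamma=N_q/\alpha(N_p)\ \text{ if }t>0,\qquad
 \Gamma=N_q/(\alpha(N_p)+\Z v)\ \text{ if }t=0 .
\]
Condition (iii) gives $v\in\alpha(N_p)$. Such $v$ generate $N_q$, so $\alpha$ is
onto.

Conversely, suppose that all the lattice maps are onto. Call a face
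$\rho\le\sigma_p$ \emph{dominant} if $\alpha(\rho)$ meets $\sigma_q^\circ$.
Applying the hypothesis at points near $p$ in the stratum of $\rho$ gives
\begin{equation}\label{E:dominant}
 \alpha(N_p\cap\R\rho)=N_q\quad\text{for dominant }\rho .
\end{equation}
It follows that $\alpha(\sigma_p)=\sigma_q$. Otherwise the full-dimensional cone
$\alpha(\sigma_p)$ would have a facet meeting $\sigma_q^\circ$, and its preimage
in $\sigma_p$ would violate \eqref{E:dominant}. Hence
$\alpha(\sigma_p^\circ)=\sigma_q^\circ$. For any interior $g$, condition (ii) of
Theorem~\ref{T:A} now holds with $F$ a component, and (i) and (iii) hold because
every $\Gamma$ is zero.

For ordinary corners, surjectivity at the interior points of a boundary
hypersurface says that this hypersurface has at most one nonzero exponent, equal
to $1$. If this holds for all hypersurfaces, then $\alpha$ sends generators to
generators or to zero. It reaches every generator because
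$\alpha(\sigma_p^\circ)\subset\sigma_q^\circ$, so it is onto.

(c) Suppose $f$ is a projection $V\times W\to V$ on an open set, with $V\subset Y$
open. For any b-map $g:X_2\to Y$, the corresponding open part of $E$ is
$W\times g^{-1}(V)$. This manifold has the universal property locally, also among
interior maps if $g$ is interior. So these charts are compatible and define a
fiber product. Its faces are embedded, as in Proposition~\ref{P:clean}, and it is
ordinary if $X_1$ and $X_2$ are. This proves sufficiency in (c) and (d).

For necessity in (c), we know that $f$ satisfies (b). Let $M$ be the fiber
product of $f$ with the inclusion of the point $q$. Let $M'$ be the component
containing the point over $p$, and let $F$ be the smallest face containing its
image. Then $F$ corresponds to a face $\rho_0\le\sigma_p$, which is dominant
since $F^\circ$ meets $f^{-1}(q)$.

Let $\rho$ be any dominant face, and let $v\in\sigma_p^\circ\cap N_p$. In the
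notation of \eqref{E:bmap}, $f(t^vo_\rho,y)=(0,b(t^vo_\rho,y))$, and
$\partial_yb$ is onto at $p$. By the implicit function theorem there is an arc
$(t^vo_\rho,y(t))$ in $f^{-1}(q)$ starting at $p$. It lifts to $M'$, so it lies in
$F$. Therefore $\rho_0\le\rho$.

Now let $v'\in\sigma_q^\circ$, and consider the nonempty polyhedron
$\Pi=\sigma_p\cap\alpha^{-1}(v')$, which contains no line. Each vertex of $\Pi$
lies in $\rho^\circ$ for some dominant $\rho$ such that $\alpha$ is injective on
$\R\rho$. Since $\rho_0\le\rho$, \eqref{E:dominant} forces $\rho=\rho_0$. So
$\alpha:N_p\cap\R\rho_0\to N_q$ is bijective, and
$\Pi\subset\rho_0+(\sigma_p\cap\ker\alpha)$. These polyhedra cover
$\sigma_p^\circ$, so $\sigma_p=\rho_0+(\sigma_p\cap\ker\alpha)$.

We have shown that $\sigma_p\cong\sigma_q\times\sigma''$, compatibly with the
lattices, with $\alpha$ the first projection. Complete $f|_{S_p}$ to coordinates
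on $S_p$ by functions $y''$, and let $x''$ be the $W_{\sigma''}$ component of $x$.
By Lemma~\ref{L:inverse}, $(f,x'',y'')$ is a local diffeomorphism at $p$. So $f$
is locally a projection.

(d) Write $\alpha=(\alpha_{ji}):\Z^n\to\Z^{n'}$, and use the test map
\[
 g:\R_+^{n'}\times\R_+^{n'}\times\R^{m'}\to\R_+^{n'}\times\R^{m'},\qquad
 g(s,s',y)=(s_1s_1',\dots,s_{n'}s'_{n'},y).
\]
At $(p,0)$ the map $\delta$ is onto and its kernel meets the interior of the
cone. So $(p,0)\in D$ by Lemma~\ref{L:normal}, and its component in $E$ meets the
interior. In either category, Theorem~\ref{T:A} shows that the monoid
\[
 \{(v,a,a')\in\Z_{\ge0}^n\times\Z_{\ge0}^{n'}\times\Z_{\ge0}^{n'}\;;\;\alpha v=a+a'\}
\]
is free. It has rank $n+n'$, so it has exactly $n+n'$ irreducible elements. Every
element for which $v$ is a standard basis vector is irreducible. Moreover each
row of $\alpha$ is nonzero, since $\alpha(\sigma_p^\circ)\subset\sigma_q^\circ$.
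Hence
\[
 n+n'\ \ge\ \sum_{i=1}^n\prod_{j=1}^{n'}(1+\alpha_{ji})\ \ge\
 n+\sum_{i,j}\alpha_{ji}\ \ge\ n+n'.
\]
Equality forces each row to sum to $1$ and each column to have at most one
nonzero entry. So $\alpha$ is a coordinate projection, and we conclude as in (c).
\end{proof}

\section{Resolution and perturbation}\label{S:resolution}

We use the following results of Kottke and Melrose. An \emph{interior binomial
subvariety} $D$ of an ordinary manifold is a closed connected set which is
locally the closure of the interior solutions of equations $a_jx^{\gamma_j}=1$.
Here the $a_j>0$ are smooth, the $\gamma_j$ are integral, and the logarithmic
differentials are independent along $D$. Their annihilator is $\bT D$. Suppose
$D$ is compact.
\begin{itemize}
\item Its monoids form a complex $\mathcal P_D$. Every finite monoidal complex
has a smooth refinement, and refinements pull back under morphisms
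\cite[\S\S5, 9]{KM}.
\item For each smooth refinement $\mathcal R\to\mathcal P_D$ there is a compact
ordinary manifold $[D;\mathcal R]$ with a b-map onto $D$. This map is a
diffeomorphism of interiors, and its b-differential is bijective onto $\bT D$. An
interior b-map with image in $D$ lifts uniquely if its morphism of complexes
factors through $\mathcal R$ \cite[\S10]{KM}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T:D}]
(a) Suppose $D=D_\cl$. By \eqref{E:localD}, $D$ is locally defined by
$e^{y''_j}=1$ and $x^\gamma=1$, where $\gamma$ runs over a basis of
$N_p^*\cap L_p^\perp$. So its finitely many components are interior binomial
subvarieties, with $\bT_pD=K_p$. From here the argument is that of
\cite[\S11]{KM}. Take $M=[D;\mathcal R]$ for any smooth refinement $\mathcal R$.
An interior b-map $Z\to X$ with image in $E$ has image in $D$. It lifts uniquely
to $M$ after blow-up of $Z$ by a smooth refinement of
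$\mathcal P_Z\times_{\mathcal P_D}\mathcal R$.

Conversely, let $h:M\to X$ be a weak fiber product. Taking $Z$ to be a point and
using regularity, we see that there is exactly one point of $M$ over each point
of $E\cap X^\circ$. So $h(M)=D$ by compactness. A generalized blow-down map onto
$[0,1]$ is a homeomorphism, so paths in $E\cap X^\circ$ lift continuously to $M$.
Lemma~\ref{L:necessary} applies to each component of $M$ and gives $D=D_\cl$.

(b) We follow the usual proof of Thom's transversality theorem. In a chart of $Y$
modeled on $W_\sigma\times\R^{m'}$, with a smooth compactly supported function
$\chi$, consider $z\mapsto(\chi(z)\xi)\cdot z$ for small
$\xi\in N^\R\times\R^{m'}$. This extends by the identity to a b-map of $Y$ which
preserves the strata and induces the identity on exponents. Compose finitely many
of these, for which the sets $\{\chi\ne0\}$ cover $f_2(X_2)$. We obtain a b-map
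$\Psi:Y\times B\to Y$, with $B\subset\R^k$ an open ball and $\Psi(\cdot,0)$ the
identity. After shrinking $B$, the derivative $\partial_s\Psi:\R^k\to\bT Y$ is
onto at every point of $f_2(X_2)\times B$. Set $f_{2,s}=\Psi(f_2(\cdot),s)$.

The matched faces do not depend on $s$, and there are finitely many. Fix one,
$F$. The two maps on $F\times B$ are b-transversal, so the closure $\hat D$ of
their interior solution set is a manifold, by Proposition~\ref{P:clean}. Its
b-tangent space at $(p,s)$ is
\[
 \hat K=\{(v,\eta)\in\bT_pF\times\R^k\;;\;\Delta^F_{p,s}v=\partial_s\Psi\,\eta\},
\]
where $\partial_s\Psi$ is followed by the quotient map to the b-tangent space of
the target face.

By Sard's theorem, almost every $s$ is a regular value of the projection to $B$
on each of the countably many strata of $\hat D$. For such $s$, the map
$\hat K\to\R^k$ is onto at every point of $\hat D$ over $s$. So the image of
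$\Delta^F_{p,s}$ contains that of $\partial_s\Psi$, and $\Delta^F_{p,s}$ is onto.
The set $D^F$ for the pair $(f_1,f_{2,s})$ is contained in the fiber of $\hat D$
over $s$. By Lemma~\ref{L:normal}, this pair is b-clean at every point of $D^F$.
\end{proof}

\section{Examples}\label{S:examples}

\begin{ex}[Two b-fibrations with no fiber product]\label{X:umbrella}
Let
\[
 f_1:\R_+^2\to\R_+,\quad f_1(x_1,x_2)=x_1^2x_2,\qquad
 f_2:\R_+\to\R_+,\quad f_2(x_3)=x_3^2 .
\]
The set $E$ is the connected surface $x_3=x_1\sqrt{x_2}$. Conditions (i) and (ii)
of Theorem~\ref{T:A} hold everywhere on it, with $F=X$. The monoid at the origin
is $\{(a,b,c)\in\Z_{\ge0}^3\;;\;2a+b=2c\}$, which is freely generated by $(1,0,1)$
and $(0,2,1)$. The other monoids are its faces. The fiber product among interior
maps is
\[
 \R_+^2\ni(t,s)\longmapsto(t,s^2,ts).
\]
However, $\Gamma$ is zero at the origin and $\Z/2$ at $(0,r,0)$ for $r>0$, so
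(iii) fails. There is no fiber product in $\Mc$ or $\Mg$. Concretely, the b-map
$r\mapsto(0,r,0)$ has image in $E$, but its only lift is $r\mapsto(0,\sqrt r)$.
\end{ex}

\begin{ex}[A proper face is needed]
The maps $t\mapsto(t,t)$ and $s\mapsto(s,s^2)$ from $\R_+$ to $\R_+^2$ are
b-transversal, and $E=\{(0,0),(1,1)\}$; compare the examples in \cite[\S4.3]{J}.
At the origin, condition (ii) fails for $F=X$, so the maps are not c-transversal.
All the conditions hold there for $F=\{(0,0)\}$, and the fiber product in $\Mc$
consists of two points.
\end{ex}

\begin{ex}[B-transversality is not generic]\label{X:diagonal}
Let $f_1=f_2:[0,1]\to[0,1]^2$ be the diagonal. Any two b-maps with these boundary
exponents meet at the corner $(0,0)$, where both b-differentials have image
spanned by $x_1\partial_{x_1}+x_2\partial_{x_2}$. So no such pair is
b-transversal. The given pair is b-clean on all faces and saturated, with fiber
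product $[0,1]$.
\end{ex}

\begin{ex}[Irregular fiber products]\label{X:irregular}
Consider $|y|^2:\R^n\to\R$ and the inclusion $\R_+\to\R$. Suppose $y$ is smooth on
an ordinary manifold and, locally, $|y|^2=az^\gamma$ with $a>0$ and $z$ the
boundary coordinates. Then the $\gamma_j$ are even and $y=z^{\gamma/2}\tilde y$,
with $\tilde y$ smooth and nowhere zero. So the fiber product in $\Mci$ is the
radial blow-up $[\R^n;\{0\}]=\R_+\times S^{n-1}$. It is irregular, since
$\dim K_0=n+1$.

Irregular examples exist even without boundary. Joris \cite{Jo} proved that $u$
is smooth whenever $u^2$ and $u^3$ are. Hence $t\mapsto(t^2,t^3)$ is the fiber
product of $y_1^3-y_2^2:\R^2\to\R$ with the point $0$, among manifolds without
boundary. A classification of irregular fiber products would have to account for
such non-immersive maps; see \cite{KMW} for a discussion of them.
\end{ex}

\begin{thebibliography}{KMW}

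\bibitem[AK]{AK} D.~Abramovich and K.~Karu, \emph{Weak semistable reduction in
characteristic 0}, Invent. Math. \textbf{139} (2000), 241--273.

\bibitem[B]{B} R.~Bott, \emph{On the iteration of closed geodesics and the Sturm
intersection theory}, Comm. Pure Appl. Math. \textbf{9} (1956), 171--206.

\bibitem[GM]{GM} W.~D. Gillam and S.~Molcho, \emph{Log differentiable spaces and
manifolds with corners}, preprint, 2015.

\bibitem[Jor]{Jo} H.~Joris, \emph{Une $C^\infty$-application non-immersive qui
poss\`ede la propri\'et\'e universelle des immersions}, Arch. Math. \textbf{39}
(1982), 269--277.

\bibitem[Joy]{J} D.~Joyce, \emph{A generalization of manifolds with corners},
Adv. Math. \textbf{299} (2016), 760--862; arXiv:1501.00401.

\bibitem[KMW]{KMW} Y.~Karshon, D.~Miyamoto and J.~Watts, \emph{Diffeological
submanifolds and their friends}, arXiv:2204.10381.

\bibitem[K]{K} C.~Kottke, \emph{Blow-up in manifolds with generalized corners},
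Int. Math. Res. Not. (2018), 2375--2415; arXiv:1509.03874.

\bibitem[KM]{KM} C.~Kottke and R.~B. Melrose, \emph{Generalized blow-up of corners
and fiber products}, Trans. Amer. Math. Soc. \textbf{367} (2015), 651--705;
arXiv:1107.3320.

\bibitem[Mo]{Mo} S.~Molcho, \emph{Universal weak semistable reduction},
arXiv:1601.00302.

\end{thebibliography}
\end{document}
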